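\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{url}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{introthm}{Theorem}[section]
\newtheorem{introq}[introthm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{S}}
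\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ind}{Ind}
\usepackage{hyperref}

\begin{document}

\title{A Borel--Weil Theorem for Lusztig Varieties via Langlands Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characters of the spaces of sections of dominant line bundles on regular semisimple Lusztig varieties, and answer a question of Brosnan, Hong and Lee. We then show that the weight multiplicities count irreducible components of affine Deligne--Lusztig varieties in the affine flag variety of the Langlands dual group. The two sides are compared through the characters of parabolically induced Steinberg modules.
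\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\hat G$ be a complex connected reductive group with maximal torus $\hat T$, Weyl group $W$ and flag variety $\calB=\hat G/\hat B$. The Borel--Weil theorem realizes the irreducible representation of highest weight $\lambda$ as
\begin{equation*}
V(\lambda)=H^0(\calB,L_\lambda).
\end{equation*}
Fix a regular element $\bs\in\hat T$ whose centralizer is $\hat T$. Each $x\in W$ defines a Lusztig variety
\begin{equation*}
Y_x=\{g\hat B\in\calB: g^{-1}\bs g\in\overline{\hat Bx\hat B}\}
\end{equation*}
of dimension $\ell(x)$, and hence a representation $V_x(\lambda)=H^0(Y_x,L_\lambda)$ of $\hat T$. The longest element $w_0$ gives $\calB$, and a Coxeter element gives the toric variety of the Weyl chambers. Brosnan, Hong and Lee \cite{BHL} showed that the weight multiplicities of $V_x(\lambda)$ are $W$-invariant when $Y_x$ is smooth, and asked the following.

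\begin{introq}\label{question}
Are the weight multiplicities of $V_x(\lambda)$ invariant under $W$ when $Y_x$ is singular?
\end{introq}

Our first result is a positive answer.

\begin{introthm}\label{thm:symmetry}
For every $x\in W$ there is an explicit rational function $D_x^0$ on $\hat T$ such that
\begin{equation*}
\ch V_x(\lambda)=\sum_{z\in W}z(e^\lambda D_x^0)
\end{equation*}
for all dominant $\lambda$. In particular, $\ch V_x(\lambda)$ is $W$-invariant.
\end{introthm}

This follows from a short fixed point computation. Most of the paper is about what the multiplicities count. Let $G$ be the split group dual to $\hat G$ over a non-archimedean local field $F$, of any characteristic. To an element $w$ of the Iwahori--Weyl group and a $\sigma$-conjugacy class $[b]$ one attaches the affine Deligne--Lusztig variety $X_w(b)$, on which the $\sigma$-centralizer $J_b(F)$ acts. Let $\lambda_b\in X^*(\hat T)$ be the best integral approximation of the Newton point $\nu_b$. We say that $x\in W$ has \emph{full support} if it lies in no proper standard parabolic subgroup.

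\begin{introthm}\label{thm:main}
Let $x\in W$ have full support and let $\lambda$ be dominant. Suppose that $\lambda$ is regular or that $b$ has defect zero. Then
\begin{equation*}
\dim V_x(\lambda)_{\lambda_b}=\#\bigl(J_b(F)\backslash\{\text{irreducible components of }X_{xt^\lambda}(b)\}\bigr).
\end{equation*}
\end{introthm}

The classes of defect zero are the $[t^\mu]$ with $\mu$ dominant, and for these $\lambda_b=\mu$. So the two theorems together interpret every weight multiplicity of $V_x(\lambda)$, for every dominant $\lambda$. One consequence is that $V_x(\lambda)$ and $V(\lambda)$ have the same set of weights (Corollary \ref{cor:weights}).

The correspondence extends to the other Weyl chambers, provided that one twists by part of the boundary. Write $w=xt^\lambda y$, with $\lambda$ dominant and $t^\lambda y$ of minimal length in $Wt^\lambda y$, and put $\eta=yx$. He's virtual dimension
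\begin{equation*}
d_w(b)=\tfrac12\bigl(\ell(w)+\ell(\eta)-\defect(b)\bigr)-\pair{\rho,\nu_b}
\end{equation*}
is an upper bound for $\dim X_w(b)$ \cite{He14}. Choose a reduced word $\eta=s_{\alpha_1}\cdots s_{\alpha_k}$. It defines a Bott--Samelson resolution $\widetilde Y_\eta$ of $Y_\eta$, with boundary divisors $E_1,\dots,E_k$. Let $E_w$ be the sum of those $E_i$ for which the root $y^{-1}s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)$ is negative.

\begin{introthm}\label{thm:general}
Suppose that one of the following holds:
\begin{enumerate}[\rm(A)]
\item $y=1$, $x$ has full support, and $b$ has defect zero;
\item every simple root $\alpha$ satisfies either $\pair{\alpha,\lambda}\geq2$, or else $\pair{\alpha,\lambda}=1$, $y^{-1}\alpha>0$ and $\alpha\in\supp(\eta)$.
\end{enumerate}
Then the number of $J_b(F)$-orbits of irreducible components of $X_w(b)$ of dimension $d_w(b)$ is
\begin{equation*}
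\sum_i(-1)^i\dim H^i\bigl(\widetilde Y_\eta,L_\lambda(-E_w)\bigr)_{\lambda_b}.
\end{equation*}
\end{introthm}

Condition (B) places no restriction on $b$, and it holds for every $w$ with $\pair{\alpha,\lambda}\geq 2$ for all simple $\alpha$. We do not treat the case of Theorem \ref{thm:main} in which $\lambda$ is singular and $b$ has positive defect. We also say nothing about components of dimension less than $d_w(b)$.

\subsection*{Previously known results}
The basic geometry of $Y_x$, the vanishing of the higher cohomology of $L_\lambda$, and the smooth case of Question \ref{question} are due to Brosnan, Hong and Lee \cite{BHL}.

For $x=w_0$, Theorem \ref{thm:main} is a case of the numerical Chen--Zhu conjecture. That conjecture was proved by Xiao and Zhu \cite{XZ} in defect zero, and by Nie \cite{Nie} and Zhou and Zhu \cite{ZZ} in general; see also \cite{HV}. We do not use it. When $\eta$ is a Coxeter element, He, Nie and Yu \cite{HNY} showed that a non-empty $X_w(b)$ has a single orbit of components.

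For other $w$, Schremmer \cite{Sch1,Sch2} counted top-dimensional components by paths in the double Bruhat graph, under regularity hypotheses which depend on $b$. Sadhukhan \cite{Sad} recently rewrote this count in terms of Demazure modules. For $w=xt^\lambda$ his formula assumes that $\pair{\alpha,\lambda}\geq\pair{3\rho,\lambda-\nu_b}$ for all simple $\alpha$. This forces $\nu_b$ to be regular, so it excludes the basic class and all classes of positive defect. Outside that range Demazure modules can give the wrong answer, as we show in Section \ref{sec:examples}.

\subsection*{Method of proof}
By the work of He \cite{He14} and of He and Nie \cite{HN}, each $[b]$ defines a trace $\tau_b$ on the affine Hecke algebra, and the leading term of $\tau_b(T_w)$ records the top-dimensional components of $X_w(b)$. We compute $\tau_b$ by reduction to Levi subgroups. For a set $I$ of simple roots, let $\St_I$ be the module induced from the Steinberg module of the corresponding Levi subgroup, twisted by the universal unramified character. Write its character as $\sum_\gamma\Tr_{I,\gamma}e^\gamma$.

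\begin{introthm}\label{thm:trace}
Let $J$ be the set of simple roots orthogonal to $\nu_b$, and let $C_J=\sum_{\alpha\in J}\bbR_{\geq0}\alpha^\vee$. For every $w$ with the same Kottwitz invariant as $b$, we have
\begin{equation*}
\tau_b(T_w)=q^{\pair{2\rho,\nu_b}}\sum_{I\subset J}(-1)^{|I|}\sum_{\gamma\in\nu_b+C_J}\Tr_{I,\gamma}(T_w).
\end{equation*}
\end{introthm}

This identity is modelled on Clozel's formula for compact traces \cite{Clo}, which Kret \cite{Kret} applied to Newton strata. We prove it directly, using the positively folded galleries of \cite{GHKR}.

The term $I=\emptyset$ is a principal series character. Its leading part in $q$ is exactly the Atiyah--Bott formula for a line bundle on $\widetilde Y_\eta$. It remains to see that the terms with $I\neq\emptyset$ have smaller degree. For this we diagonalize the commutative part of the Hecke algebra and estimate the diagonal matrix coefficients one at a time. Conditions (A) and (B) are used only in this step.

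\subsection*{Structure of article}
Section \ref{sec:adlv} fixes notation and recalls the trace $\tau_b$. In Section \ref{sec:lusztig} we compute Euler characteristics on Lusztig varieties and prove Theorem \ref{thm:symmetry}. In Section \ref{sec:steinberg} we construct the modules $\St_I$, prove Theorem \ref{thm:trace}, and compute their characters. Section \ref{sec:proof} contains the proofs of Theorems \ref{thm:main} and \ref{thm:general}, and two examples.

\section{Affine Deligne--Lusztig varieties and traces}\label{sec:adlv}

\subsection{Preliminaries}
Let $T\subset B\subset G$ be a split maximal torus and a Borel subgroup. Put $X=X_*(T)=X^*(\hat T)$ and $V=X\otimes\bbR$. Let $\Delta\subset\Phi^+\subset\Phi$ be the simple roots, the positive roots and the roots of $G$, and let $\rho$ be half the sum of $\Phi^+$. For $z\in W$, let $\supp(z)\subset\Delta$ be the set of simple roots occurring in a reduced word for $z$.

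For $I\subset\Delta$ we have the usual objects $\Phi_I$, $W_I$ and $\rho_I$. Let $Q_I=\bbZ\Phi_I^\vee$, and let $\pr_I:V\to V^{W_I}$ be the average over $W_I$. Put
\begin{equation*}
{}^IW=\{d\in W:d^{-1}I\subset\Phi^+\},\qquad \rho^I=\rho-\rho_I=\rho\circ\pr_I.
\end{equation*}
The form $\rho^I$ is $W_I$-invariant, and $\pair{\rho^I,\beta^\vee}>0$ for $\beta\in\Phi^+\setminus\Phi_I$.

\subsubsection{}
The Iwahori--Weyl group $\tW=X\rtimes W$ acts on $V$, with $t^\lambda$ acting as translation by $\lambda$. We write $\bar w\in W$ for the linear part of $w$, and $\kappa(w)$ for the class of $w$ in $X/Q_\Delta$. The base alcove is
\begin{equation*}
\fa=\{p\in V:0<\pair{\beta,p}<1\text{ for all }\beta\in\Phi^+\}.
\end{equation*}
It determines the set $\tS$ of affine simple reflections, the length function $\ell$, and the group $\Omega$ of elements of length zero. If $w=xt^\lambda y$ as in the introduction, then $\ell(w)=\ell(x)+\pair{2\rho,\lambda}-\ell(y)$.

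The Newton vector $\nu_w\in V$ is defined by $w^N=t^{N\nu_w}$ for sufficiently divisible $N$. We write $\nu_w^+$ for its dominant conjugate. The element $w$ is \emph{straight} if $\ell(w)=\pair{2\rho,\nu_w^+}$, or equivalently if $\ell(w^N)=N\ell(w)$ for all $N\geq1$.

\subsubsection{}\label{sub:hecke}
Let $q$ be an indeterminate, and put $u=q^{-1}$ and $\Lambda=\bbQ[q^r:r\in\bbQ]$. Let $H$ be the Hecke algebra of $\tW$ over $\Lambda$, with basis $T_w$ and quadratic relations $(T_s+1)(T_s-q)=0$. It is graded by $X/Q_\Delta$ through $\kappa$.

We recall the Bernstein presentation \cite[\S3]{Lus89}. There is a homomorphism $\lambda\mapsto\theta_\lambda$ from $X$ to $H^\times$ such that $\theta_\lambda=q^{-\pair{\rho,\lambda}}T_{t^\lambda}$ for dominant $\lambda$. The elements $\theta_\lambda T_z$, for $\lambda\in X$ and $z\in W$, form a basis of $H$. For $\alpha\in\Delta$ and $s=s_\alpha$ we have
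\begin{equation}\label{eq:bernstein}
\theta_\lambda T_s-T_s\theta_{s\lambda}=(q-1)\frac{\theta_\lambda-\theta_{s\lambda}}{1-\theta_{-\alpha^\vee}}.
\end{equation}
Inducing the character $T_s\mapsto q$ from the finite Hecke algebra gives a right action of $H$ on $\Lambda[X]$. By \eqref{eq:bernstein} it is
\begin{equation}\label{eq:polynomial}
f\cdot\theta_\lambda=e^\lambda f,\qquad f\cdot(uT_{s_\alpha})=a_\alpha f+(1-a_\alpha)s_\alpha(f),\qquad a_\alpha=\frac{1-u}{1-e^{-\alpha^\vee}}.
\end{equation}

\subsection{$\sigma$-conjugacy classes}
Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. A $\sigma$-conjugacy class $[b]$ in $G(\breve F)$ is determined by its Kottwitz invariant $\kappa(b)\in X/Q_\Delta$ and its dominant Newton point $\nu_b$ \cite{Kot85,Kot97}. A representative $\dot w$ of $w\in\tW$ has invariants $\kappa(w)$ and $\nu_w^+$.

Let $J=\{\alpha\in\Delta:\pair{\alpha,\nu_b}=0\}$. Since $[b]$ comes from a basic class of the Levi subgroup of type $J$, we have $\nu_b=\pr_J(\mu)$ for some $\mu\in X$ of class $\kappa(b)$. Hence there are unique elements $\lambda_b,\lambda_b^+\in X$ of class $\kappa(b)$ with
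\begin{equation*}
\nu_b-\lambda_b\in\sum_{\alpha\in J}[0,1)\,\alpha^\vee,\qquad\lambda_b^+-\nu_b\in\sum_{\alpha\in J}[0,1)\,\alpha^\vee.
\end{equation*}
The first is the best integral approximation of \cite{HV}. The longest element of $W_J$ fixes $\nu_b$ and sends $J$ to $-J$, so it carries $\lambda_b$ to $\lambda_b^+$. Kottwitz's formula \cite{Kot06} for the defect $\defect(b)=\operatorname{rk}_FG-\operatorname{rk}_FJ_b$ reads
\begin{equation}\label{eq:defect}
\tfrac12\defect(b)=\pair{\rho,\nu_b-\lambda_b}=\pair{\rho,\lambda_b^+-\nu_b}.
\end{equation}

\subsection{The trace $\tau_b$}
Let $\calI\subset G(\breve F)$ be the Iwahori subgroup fixing $\fa$. The affine Deligne--Lusztig variety is
\begin{equation*}
X_w(b)=\{g\calI:g^{-1}b\sigma(g)\in\calI\dot w\calI\}.
\end{equation*}
In mixed characteristic we regard it as a perfect scheme. It is empty unless $\kappa(w)=\kappa(b)$.

We need the following results of He and Nie \cite{HN}; see also \cite[\S2]{He14}.

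\begin{theorem}\label{thm:HN}
Let $\calO$ be a conjugacy class of $\tW$.
\begin{enumerate}
\item The elements $T_w$, for $w$ of minimal length in $\calO$, all have the same image $T_\calO$ in $H/[H,H]$. The $T_\calO$ form a basis of $H/[H,H]$.
\item Some element of minimal length in $\calO$ has the form $ca$, where $c\in W_K$ for a subset $K\subset\tS$ generating a finite group $W_K$, and $a$ is straight, has minimal length in $W_KaW_K$, and satisfies $aKa^{-1}=K$.
\end{enumerate}
\end{theorem}

We can therefore define a $\Lambda$-linear trace $\tau_b:H\to\Lambda$ by its values on elements $w$ of minimal length in their conjugacy class:
\begin{equation*}
\tau_b(T_w)=\begin{cases}q^{\ell(w)}&\text{if }\dot w\in[b],\\0&\text{otherwise.}\end{cases}
\end{equation*}
The next statement is He's ``dimension equals degree'' theorem together with its refinement for components; see \cite[\S\S4 and 6]{He14} and \cite[\S\S2--3]{HNY}.

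\begin{theorem}\label{thm:degree}
For $w\in\tW$, the element $\tau_b(T_w)$ is a polynomial in $q$. It vanishes if and only if $X_w(b)$ is empty. Otherwise its degree is $\dim X_w(b)+\pair{2\rho,\nu_b}$, and its leading coefficient is the number of $J_b(F)$-orbits of top-dimensional irreducible components of $X_w(b)$.
\end{theorem}

Let us recall why this holds. If $w$ has minimal length and $\dot w\in[b]$, then $X_w(b)$ has dimension $\ell(w)-\pair{2\rho,\nu_b}$ and a single orbit of components. If $\ell(sws)=\ell(w)$, then replacing $w$ by $sws$ changes neither side. If $\ell(sws)=\ell(w)-2$, then $T_w\equiv(q-1)T_{sw}+qT_{sws}$ modulo commutators. In that case $X_w(b)$ is, up to equivariant universal homeomorphism, partitioned into a $\mathbb G_m$-bundle over $X_{sw}(b)$ and an $\mathbb A^1$-bundle over $X_{sws}(b)$. By \cite{HN} these steps reduce every $w$ to elements of minimal length.

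\section{Lusztig varieties}\label{sec:lusztig}

\subsection{Bott--Samelson resolutions}
The roots of $\hat G$ are the coroots $\Phi^\vee$. We take $\hat B$ to be the Borel subgroup of the negative roots, and we put $L_\lambda=\hat G\times^{\hat B}\mathbb C_\lambda$. Then the fibre of $L_\lambda$ at $z\hat B$ has weight $z\lambda$, and $H^0(\calB,L_\lambda)=V(\lambda)$ for dominant $\lambda$.

\subsubsection{}
A \emph{signed word} $\bi$ for $\eta\in W$ is a reduced word $\eta=s_{\alpha_1}\cdots s_{\alpha_k}$ together with signs $\varepsilon_1,\dots,\varepsilon_k$. Let $Z_\bi\subset\calB^{k+1}$ be the variety of sequences $(p_0,\dots,p_k)$ such that, for each $i$, the flags $p_{i-1}$ and $p_i$ are equal or in relative position $s_{\alpha_i}$. It is an iterated $\mathbb P^1$-bundle over $\calB$. The loci $E_i=\{p_{i-1}=p_i\}$ are smooth divisors in it. Put
\begin{equation*}
Y_\bi=\{(p_0,\dots,p_k)\in Z_\bi:p_k=\bs p_0\}.
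\end{equation*}
This is the variety $\widetilde Y_\eta$ of the introduction. Let $L_{\bi,\lambda}$ be the restriction to $Y_\bi$ of the $\hat T$-equivariant line bundle $p_0^*L_\lambda\bigl(-\sum_{\varepsilon_i=-}E_i\bigr)$.

The following is proved in \cite[Theorems 1.1 and 1.2, and \S2]{BHL}.

\begin{theorem}\label{thm:BHL}
The scheme $Y_\bi$ is smooth and projective of pure dimension $k$, and $p_0:Y_\bi\to Y_\eta$ is a resolution of singularities. The variety $Y_\eta$ has rational singularities, and $H^i(Y_\eta,L_\lambda)=0$ for $i>0$ and $\lambda$ dominant.
\end{theorem}

\subsection{The character formula}
A \emph{closed path} is a sequence $(z_0,\dots,z_k)$ in $W$ with $z_0=z_k=1$ and $z_i\in\{z_{i-1},z_{i-1}s_{\alpha_i}\}$. We call the $i$-th step a \emph{stay} if $z_i=z_{i-1}$, and a \emph{move} otherwise. With $a_\alpha$ as in \eqref{eq:polynomial}, define
\begin{equation}\label{eq:D}
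D_\bi=\sum_{(z_0,\dots,z_k)}\prod_{i=1}^kz_i(c_i),\qquad
c_i=\begin{cases}
a_{\alpha_i}&\text{for a stay with }\varepsilon_i=+,\\
e^{-\alpha_i^\vee}a_{\alpha_i}&\text{for a stay with }\varepsilon_i=-,\\
1-a_{\alpha_i}&\text{for a move},
\end{cases}
\end{equation}
where the sum runs over closed paths. This is a polynomial in $u$ whose coefficients are rational functions on $\hat T$. We write $D_\bi^0$ for its value at $u=0$.

\begin{proposition}\label{prop:euler}
For every $\lambda\in X$ we have
\begin{equation*}
\sum_i(-1)^i\ch H^i(Y_\bi,L_{\bi,\lambda})=\sum_{z\in W}z(e^\lambda D_\bi^0).
\end{equation*}
\end{proposition}

\begin{proof}
The $\hat T$-fixed points of $Y_\bi$ are the sequences $(zz_0\hat B,\dots,zz_k\hat B)$, where $z\in W$ and $(z_0,\dots,z_k)$ is a closed path. The smooth variety $Y_\bi$ is cut out of $Z_\bi$ in the expected codimension by the equation $p_k=\bs p_0$. So its normal space at a fixed point is $T_{p_k}\calB=T_{p_0}\calB$. The tangent weights of $Y_\bi$ are therefore those of the $k$ projective lines, namely the $zz_i\alpha_i^\vee$.

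The fibre of $\calO(-E_i)$ has weight $-zz_i\alpha_i^\vee$ if the $i$-th step is a stay, and weight zero if it is a move. By the Atiyah--Bott formula \cite{AB}, the fixed point contributes
\begin{equation*}
z\Bigl(e^\lambda\prod_{i=1}^k\frac1{1-e^{-z_i\alpha_i^\vee}}\prod_{\substack{\text{stays}\\\varepsilon_i=-}}e^{-z_i\alpha_i^\vee}\Bigr).
\end{equation*}
At $u=0$ we have $1-a_\alpha=-e^{-\alpha^\vee}/(1-e^{-\alpha^\vee})$. Hence the corresponding term of $e^\lambda D_\bi^0$ differs from the expression in brackets by the factor $\prod_{\text{moves}}(-e^{-z_i\alpha_i^\vee})$. This factor is $1$. Indeed, the number of moves is even because $z_k=z_0$. Moreover, if $\rho^\vee$ is half the sum of the positive coroots, then
\begin{equation*}
\sum_{\text{moves}}z_i\alpha_i^\vee=\sum_{i=1}^k(z_i\rho^\vee-z_{i-1}\rho^\vee)=0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetry}]
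Let $\bi$ be a reduced word for $x$ with all signs positive, and put $D_x^0=D_\bi^0$. By Theorem \ref{thm:BHL} and the projection formula, the left side of Proposition \ref{prop:euler} is $\ch V_x(\lambda)$.
\end{proof}

\section{Induced Steinberg modules}\label{sec:steinberg}

\subsection{Definition}
Fix $I\subset\Delta$. We use an alcove model, which combines the periodic module of Lusztig \cite{Lus80} with the parabolic module of Deodhar \cite{Deo}. Consider the strip
\begin{equation*}
\{p\in V:0<\pair{\beta,p}<1\text{ for all }\beta\in\Phi_I^+\}.
\end{equation*}
Let $\calD_I$ be the set of $g\in\tW$ such that $g\fa$ lies in the strip. It is a set of representatives for $(Q_I\rtimes W_I)\backslash\tW$. Let $\Omega_I$ be the stabilizer of the strip in $X\rtimes W_I$. It acts freely on $\calD_I$ from the left, and ${}^IW$ is a set of representatives for the orbits.

\subsubsection{}
For $g\in\tW$ and $s\in\tS$, write the common wall of $g\fa$ and $gs\fa$ as $\pair{\beta,\cdot}=m$, where the root $\beta=\beta(g,s)$ is chosen so that $\pair{\beta,\cdot}<m$ on $g\fa$. Thus $\beta(g'g,s)=\bar g'\beta(g,s)$. If $g\in\calD_I$, then $gs\in\calD_I$ exactly when $\beta(g,s)\notin\Phi_I$.

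Let $M_I$ be the free $\Lambda$-module with basis $e_g$, for $g\in\calD_I$. Put $e_gT_\omega=e_{g\omega}$ for $\omega\in\Omega$, and
\begin{equation}\label{eq:action}
e_gT_s=\begin{cases}
-e_g&\text{if }\beta(g,s)\in\Phi_I,\\
e_{gs}&\text{if }\beta(g,s)\in\Phi^+\setminus\Phi_I,\\
qe_{gs}+(q-1)e_g&\text{if }-\beta(g,s)\in\Phi^+\setminus\Phi_I.
\end{cases}
\end{equation}

\begin{lemma}
These formulas make $M_I$ a right $H$-module, on which $\Omega_I$ acts by automorphisms.
\end{lemma}

\begin{proof}
The relations involving $\Omega$ are clear. So is the last assertion, since $W_I$ preserves $\Phi^+\setminus\Phi_I$. It remains to check the relations of the Hecke algebra $H_K$ of $W_K$, for each $K\subset\tS$ with $W_K$ finite.

Fix $g\in\calD_I$, and let $p$ be a point in the facet of $g\fa$ of type $K$. The alcoves $gz\fa$, for $z\in W_K$, correspond to the chambers of the root system $\Phi_p=\{\beta\in\Phi:\pair{\beta,p}\in\bbZ\}$. Choose $p'\in g\fa$, and choose $\xi\in V$ on which $\Phi_I$ vanishes and $\Phi^+\setminus\Phi_I$ is positive. Let $g_0\in gW_K$ correspond to the chamber containing $-\xi+\epsilon(p'-p)$ for small $\epsilon>0$. Then $g_0\in\calD_I$.

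Since $-\xi$ lies in the closure of this chamber, $\Phi_p\cap\Phi_I$ corresponds to a standard parabolic subgroup $W_{K'}\subset W_K$. So $g_0z$ lies in $\calD_I$ exactly when $z$ has minimal length in $W_{K'}z$. Moreover, for $s\in K$, a root $\beta(g_0z,s)$ outside $\Phi_I$ is positive exactly when $\ell(zs)>\ell(z)$. Thus \eqref{eq:action} is the usual action of $H_K$ on the module induced from the character $T_s\mapsto-1$ of $H_{K'}$, with $e_{g_0z}=1\otimes T_z$.
\end{proof}

\subsubsection{}
Let $R=\Lambda[X\otimes\bbQ]$, with basis $e^\gamma$. The formula $t^\mu z\mapsto\det(z)e^{\pr_I\mu}$ defines a character of $X\rtimes W_I$, and so of $\Omega_I$, with values in $R^\times$. Using it, put
\begin{equation*}
\St_I=R\otimes_{\Lambda[\Omega_I]}M_I.
\end{equation*}
This is a right $H$-module which is free over $R$ with basis $e_d$, for $d\in{}^IW$. We write the trace of $h\in H$ on it as $\sum_\gamma\Tr_{I,\gamma}(h)e^\gamma$. By construction,
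\begin{equation}\label{eq:support}
\Tr_{I,\gamma}(T_w)\neq0\quad\Longrightarrow\quad\gamma=\pr_I\mu\ \text{ for some }\mu\in X\text{ of class }\kappa(w).
\end{equation}
If we set $q=1$ and $e^\gamma=1$, then $\St_I$ becomes the representation $\det\otimes\,\bbQ[W_I\backslash W]$, on which $\tW$ acts through its linear part.

\subsection{Straight elements}
For $\zeta\in V$ put $n(\zeta)=\sum_{\beta\in\Phi^+}\max(0,-\pair{\beta,\zeta})$.

Let $a\in\tW$ be straight, and choose $N\geq1$ with $a^N=t^{N\nu_a}$. For each $I$-dominant $\zeta\in W\nu_a$, let $\St_I(\zeta)$ be the $R$-span of the $e_g$ with $\bar g\nu_a\in W_I\zeta$. Then $\St_I$ is the direct sum of the $\St_I(\zeta)$.

\begin{lemma}\label{lem:straight}
The operator $T_a$ maps $\St_I(\zeta)$ into the sum of $\St_I(\zeta)$ and of the $\St_I(\zeta')$ with $\pair{\rho^I,\zeta'}>\pair{\rho^I,\zeta}$. Its diagonal block $A_\zeta$ on $\St_I(\zeta)$ satisfies
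\begin{equation*}
A_\zeta^N=q^{Nn(\zeta)}e^{N\pr_I\zeta}.
\end{equation*}
\end{lemma}

\begin{proof}
Take a reduced expression $a=s_1\cdots s_l\omega$ with $\omega\in\Omega$. Put $a_i=s_1\cdots s_i$ and $\beta_i=\beta(a_{i-1},s_i)$. Since $a$ is straight, the gallery $(a_i\fa)$ begins a minimal gallery from $\fa$ to $t^{N\nu_a}\fa$. Hence $\pair{\beta_i,\nu_a}>0$ for all $i$.

Expand $e_gT_a$ using \eqref{eq:action}. The terms are indexed by sequences $g=g_0,\dots,g_l$ in $\calD_I$ with $g_i\in\{g_{i-1},g_{i-1}s_i\}$. We say that a term \emph{folds} at step $i$ if it uses the summand $(q-1)e_{g_{i-1}}$ there. Put $h_i=g_ia_i^{-1}$. The term is a multiple of $e_{h_la}$, and $\beta(g_{i-1},s_i)=\bar h_{i-1}\beta_i$.

If $g_i\neq g_{i-1}$, then $h_i=h_{i-1}$. Otherwise $h_ih_{i-1}^{-1}$ is an affine reflection with root $\bar h_{i-1}\beta_i$, and
\begin{equation*}
\pair{\rho^I,\bar h_i\nu_a}-\pair{\rho^I,\bar h_{i-1}\nu_a}=-\pair{\beta_i,\nu_a}\pair{\rho^I,\bar h_{i-1}\beta_i^\vee}.
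\end{equation*}
The right side is zero if $\bar h_{i-1}\beta_i\in\Phi_I$, and it is positive at a fold. Exactly one term has no folds, and for that term $h_i\in(Q_I\rtimes W_I)g$ for all $i$. Since $\bar a$ fixes $\nu_a$, this proves the first assertion. It also shows that $e_gA_\zeta$ is the term without folds.

Since $T_a^N=T_{a^N}$, we may prove the second assertion assuming that $N=1$ and $a=t^{\nu_a}$. A root $\beta$ then occurs $\max(0,\pair{\beta,\nu_a})$ times among the $\beta_i$. The term without folds acquires a factor $q$ whenever $-\bar g\beta_i\in\Phi^+\setminus\Phi_I$. This happens $n(\zeta)$ times, because $\Phi^+\setminus\Phi_I$ is $W_I$-stable and $\zeta$ is $I$-dominant.

The term also acquires a factor $(-1)^m$, where $h_l=rg$ and $r$ is a product of $m$ reflections in $Q_I\rtimes W_I$. Finally $h_la=rt^{\bar g\nu_a}g$, and $rt^{\bar g\nu_a}$ lies in $\Omega_I$. So $e_{h_la}=(-1)^me^{\pr_I\zeta}e_g$ in $\St_I$, and the two signs cancel.
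\end{proof}

\subsection{Parabolic reduction}
Fix $[b]$, write $\nu=\nu_b$, and let $J$ and $C_J$ be as in Theorem \ref{thm:trace}. For $\zeta\in V$, let $W_\zeta$ be its stabilizer in $W$, and put
\begin{equation*}
\calS(\zeta)=\{I\subset J:\zeta\text{ is $I$-dominant and }\pr_I\zeta\in\nu+C_J\}.
\end{equation*}
The next lemma is a variant of Langlands' combinatorial lemma.

\begin{lemma}\label{lem:cancel}
The virtual character
\begin{equation*}
\sum_{I\in\calS(\zeta)}(-1)^{|I|}\Ind_{W_I\cap W_\zeta}^{W_\zeta}1
\end{equation*}
of $W_\zeta$ is equal to $\det$ if $\zeta=\nu$, and to zero otherwise.
\end{lemma}

\begin{proof}
If $\zeta=\nu$, then $W_\zeta=W_J$ and $\calS(\zeta)$ consists of all subsets of $J$. The assertion is then Solomon's identity \cite{Sol}.

Suppose that $\zeta\neq\nu$ and that $\calS(\zeta)$ is non-empty. Then $\delta=\zeta-\nu$ has the form $\sum_{\alpha\in J}\delta_\alpha\alpha^\vee$. Let $I\subset J$. The map $\pr_I$ fixes $\nu$ and kills $I^\vee$. For $\alpha\in J\setminus I$, it sends $\alpha^\vee$ to $\alpha^\vee$ plus a non-negative combination of $I^\vee$. Therefore $I\in\calS(\zeta)$ if and only if
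\begin{equation*}
\pair{\alpha,\delta}\geq0\ \text{ for }\alpha\in I,\qquad\delta_\alpha\geq0\ \text{ for }\alpha\in J\setminus I.
\end{equation*}
Since $\delta$ has positive norm for a $W$-invariant inner product, some $\alpha_0\in J$ satisfies $\delta_{\alpha_0}\pair{\alpha_0,\delta}>0$. The two factors cannot both be negative, since $\calS(\zeta)$ is non-empty. So both are positive, and adding or removing $\alpha_0$ is an involution of $\calS(\zeta)$.

This involution reverses the sign $(-1)^{|I|}$. It does not change $W_I\cap W_\zeta$, because this group is generated by the $s_\alpha$ with $\alpha\in I$ and $\pair{\alpha,\zeta}=0$. Hence the sum vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Both sides of the formula are traces in $T_w$. By Theorem \ref{thm:HN} we may assume that $w=ca$, with $c$, $a$ and $K$ as in part (2) of that theorem. Choose $N$ so that $a^N=t^{N\nu_a}$ commutes with $W_K$. Then the linear parts of $a$ and of $W_K$ fix $\nu_a$. Moreover $\nu_w=\nu_a$, $T_w=T_cT_a$ and $\ell(w)=\ell(c)+\pair{2\rho,\nu_a^+}$. We have to show that
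\begin{equation}\label{eq:goal}
\sum_{I\subset J}(-1)^{|I|}\sum_{\gamma\in\nu+C_J}\Tr_{I,\gamma}(T_cT_a)=\begin{cases}q^{\ell(c)}&\text{if }\nu\in W\nu_a,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $\calH=H_K\rtimes\pair{A}$ be the algebra over $\bbQ[q^{\pm1/N}]$ in which $A^N=1$ and $T_sA=AT_{a^{-1}sa}$ for $s\in K$. Each $\St_I(\zeta)$ is stable under $H_K$, and $T_sT_a=T_aT_{a^{-1}sa}$ for $s\in K$. So by Lemma \ref{lem:straight}, the algebra $\calH$ acts on $\St_I(\zeta)$, with $A$ acting as $q^{-n(\zeta)}e^{-\pr_I\zeta}A_\zeta$.

Let $\chi_{I,\zeta}$ be the character of this module. Its values lie in $\bbQ[q^{\pm1/N}][X\otimes\bbQ]$. They are algebraic over $\bbQ(q^{1/N})$, because $\calH$ has finite rank. Hence they lie in $\bbQ[q^{\pm1/N}]$, and we may compute them after setting $e^\gamma=1$. The trace of $T_cT_a$ on $\St_I$ is $\sum_\zeta q^{n(\zeta)}e^{\pr_I\zeta}\chi_{I,\zeta}(T_cA)$. So the left side of \eqref{eq:goal} is
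\begin{equation*}
\sum_{\zeta\in W\nu_a}q^{n(\zeta)}\chi_\zeta(T_cA),\qquad\text{where }\chi_\zeta=\sum_{I\in\calS(\zeta)}(-1)^{|I|}\chi_{I,\zeta}.
\end{equation*}

At $q^{1/N}=1$ the algebra $\calH$ becomes the group algebra of $W_K\rtimes\bbZ/N$. By Tits' deformation theorem \cite[Theorem 7.4.6]{GP}, a virtual character of $\calH$ is determined by its specialization there.

Choose $z\in W$ with $z\nu_a=\zeta$. Taking linear parts and conjugating by $z$ gives a homomorphism $W_K\rtimes\bbZ/N\to W_\zeta$. The cosets $W_Id$ with $d\nu_a\in W_I\zeta$ are the $W_Iz'z$ with $z'\in W_\zeta$. Hence $\chi_{I,\zeta}$ specializes to the pullback of $\det\cdot\Ind_{W_I\cap W_\zeta}^{W_\zeta}1$.

By Lemma \ref{lem:cancel}, it follows that $\chi_\zeta=0$ for $\zeta\neq\nu$. If $\nu\in W\nu_a$, then $\chi_\nu$ specializes to the trivial character, so it is the character $T_s\mapsto q$, $A\mapsto1$. Since $n(\nu)=0$, this gives \eqref{eq:goal}.
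\end{proof}

\subsection{Characters}\label{sec:characters}
We now renormalize the character of $\St_I$, by applying the automorphism $e^\gamma\mapsto q^{\pair{\rho,\gamma}}e^\gamma$ of $R$. Put
\begin{equation*}
\Psi_{I,\gamma}=q^{\pair{\rho,\gamma}}\Tr_{I,\gamma},\qquad\Psi_I=\sum_\gamma\Psi_{I,\gamma}e^\gamma.
\end{equation*}
Let $\bbK$ be the fraction field of $R$. For $d\in W$ define a point $t_d\in\operatorname{Hom}(X,\bbK^\times)$ by
\begin{equation*}
t_d(\mu)=u^{\pair{\rho_I,d\mu}}e^{\pr_I(d\mu)}.
\end{equation*}
We have $t_d=d^{-1}t_1$. An element of $W$ fixing $t_1$ preserves the map $\pr_I$, so it lies in $W_I$. It also fixes $\rho_I$, so it is trivial. Hence the points $t_d$ are distinct, and in particular $t_d(\beta^\vee)\neq1$ for all $\beta\in\Phi$.

For a signed word $\bi$ and $\lambda\in X$, define
\begin{equation*}
h(\bi,\lambda)=\theta_\lambda U_1\cdots U_k,\qquad U_i=\begin{cases}uT_{s_{\alpha_i}}&\text{if }\varepsilon_i=+,\\ T_{s_{\alpha_i}}^{-1}=uT_{s_{\alpha_i}}-(1-u)&\text{if }\varepsilon_i=-.\end{cases}
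\end{equation*}

\begin{proposition}\label{prop:character}
We have $\Psi_I(h(\bi,\lambda))=\sum_{d\in{}^IW}t_d(\lambda)D_\bi(t_d)$.
\end{proposition}

\begin{proof}
We first find the weights of the $\theta_\mu$ on the renormalized module. Let $\mu$ be regular and dominant, and apply Lemma \ref{lem:straight} to $a=t^\mu$. The blocks have rank one and are indexed by the $d\mu$ with $d\in{}^IW$. After renormalization, the eigenvalues of $\theta_\mu$ are
\begin{equation*}
q^{-\pair{\rho,\mu}+n(d\mu)+\pair{\rho^I,d\mu}}e^{\pr_I(d\mu)}=t_d(\mu),
\end{equation*}
since $\pair{\rho,\mu}=\pair{\rho,d\mu}+n(d\mu)$. The regular dominant $\mu$ form a semigroup which generates $X$. By linear independence of characters, the weights are the $t_d$ with $d\in{}^IW$, each with multiplicity one.

Next, the formulas \eqref{eq:polynomial} define an action of $H$ on the space $\mathcal F$ of $\bbK$-valued functions on the orbit $Wt_1$. Let $\mathcal F_I$ be the subspace of functions supported on $\{t_d:d\in{}^IW\}$. If $d\in{}^IW$ and $ds_\alpha\notin{}^IW$ for a simple root $\alpha$, then $d\alpha\in I$. In that case $(s_\alpha t_d)(\alpha^\vee)=u^{-1}$, so $1-a_\alpha$ vanishes at $s_\alpha t_d$. Therefore $\mathcal F_I$ is a submodule. It has the same weights as the renormalized $\St_I$.

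Over $\overline\bbK$, a simple module with a weight $t\in Wt_1$ is a quotient of the module induced from the character $t$ of the $\theta_\mu$. By \eqref{eq:bernstein}, the weights of this induced module are the distinct points of $Wt$. It is generated by its $t$-weight line, so it has a unique simple quotient. Thus such a simple module is determined by any one of its weights. It follows that $\mathcal F_I$ and the renormalized $\St_I$ have the same composition factors, and so the same character.

Finally, $a_\alpha-(1-u)=e^{-\alpha^\vee}a_\alpha$. Expanding \eqref{eq:polynomial} now shows that the diagonal coefficient of $h(\bi,\lambda)$ on $\mathcal F$ at a point $t$ is $t(\lambda)D_\bi(t)$. The closed path $(z_i)$ accounts for the sequence of points $z_i^{-1}t$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Key estimate}
Let $\val$ be the valuation on $\bbK$ which sends a non-zero element of $R$ to the least exponent of $u$ occurring in it. Fix $I\subset\Delta$ and $d\in{}^IW$, and put $\beta_d=d^{-1}\rho_I$. This is a non-negative combination of simple roots, and it is non-zero if $I\neq\emptyset$. We have $\val t_d(\mu)=\pair{\beta_d,\mu}$.

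\begin{lemma}\label{lem:estimate}
We have $\val D_\bi(t_d)\geq0$. If equality holds, then for every $i$
\begin{equation*}
\pair{\beta_d,\alpha_i^\vee}>0\ \Longrightarrow\ \varepsilon_i=-,\qquad\pair{\beta_d,\alpha_i^\vee}<0\ \Longrightarrow\ \varepsilon_i=+.
\end{equation*}
\end{lemma}

\begin{proof}
Let $t\in Wt_1$ and $\alpha\in\Delta$, and put $m=\val t(\alpha^\vee)$. If $m=0$, then $t(\alpha^\vee)=e^\gamma$ with $\gamma\neq0$, so $1-t(\alpha^\vee)^{-1}$ has valuation zero. The valuations at $t$ of the three factors in \eqref{eq:D} are therefore as follows:
\begin{equation*}
\begin{array}{c|ccc}
&a_\alpha&e^{-\alpha^\vee}a_\alpha&1-a_\alpha\\\hline
m>0&>0&0&0\\
m=0&0&0&0\\
m<0&0&>0&>0
\end{array}
\end{equation*}
This proves the inequality.

Suppose that equality holds. Then some closed path $(z_i)$ contributes a term of valuation zero. Put $m_i=\pair{z_i^{-1}\beta_d,\alpha_i^\vee}$. By the table, $m_i\geq0$ at every move. At a move we have $z_i^{-1}\beta_d-z_{i-1}^{-1}\beta_d=m_i\alpha_i$. Since the path is closed, $\sum_{\text{moves}}m_i\alpha_i=0$. Hence $m_i=0$ at every move, and $z_i^{-1}\beta_d=\beta_d$ for all $i$. So every step with $\pair{\beta_d,\alpha_i^\vee}\neq0$ is a stay, and the table determines its sign.
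\end{proof}

\subsection{Counting components}
\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\kappa(w)\neq\kappa(b)$, then both numbers are zero. So we assume that $\kappa(w)=\kappa(b)$, and we write $\nu=\nu_b$.

We first express $T_w$ by a signed word, using a standard rewriting (compare \cite{DL}). Put $\gamma_i=s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i)$, and let $\varepsilon_i$ be the sign of the root $y^{-1}\gamma_i$. This defines a signed word $\bi$ for $\eta$, with $L_{\bi,\lambda}=L_\lambda(-E_w)$.

The elements $x_i=y^{-1}s_{\alpha_1}\cdots s_{\alpha_i}$ run from $x_0=y^{-1}$ to $x_k=x$, and $T_{x_i}=T_{x_{i-1}}T_{s_{\alpha_i}}^{\pm1}$ according to the sign $\varepsilon_i$. In particular, the number of positive signs is $\frac12(\ell(\eta)+\ell(x)-\ell(y))$. Since $T_w=T_xT_{t^\lambda}T_{y^{-1}}^{-1}$, we obtain
\begin{equation*}
T_w\equiv T_{t^\lambda}T_{y^{-1}}^{-1}T_x=q^{(\ell(w)+\ell(\eta))/2}h\pmod{[H,H]},\qquad h=h(\bi,\lambda).
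\end{equation*}
Theorem \ref{thm:trace} and \eqref{eq:defect} now give
\begin{equation}\label{eq:expansion}
q^{-d_w(b)-\pair{2\rho,\nu}}\tau_b(T_w)=\sum_{I\subset J}(-1)^{|I|}\sum_{\gamma\in\nu+C_J}u^{\pair{\rho,\gamma-\lambda_b^+}}\Psi_{I,\gamma}(h).
\end{equation}
Let $P$ be the Euler characteristic in Proposition \ref{prop:euler}. It is $W$-invariant, so $e^{\lambda_b}$ and $e^{\lambda_b^+}$ have the same coefficient in it. By Theorem \ref{thm:degree}, it is enough to show that \eqref{eq:expansion} is equal to this coefficient plus terms of positive valuation.

\smallskip\noindent\emph{The term $I=\emptyset$.}
By Proposition \ref{prop:character}, $\Psi_\emptyset(h)=\sum_{z\in W}z(e^\lambda D_\bi)$. This is a polynomial in $u$ with constant term $P$. By \eqref{eq:support}, every $\gamma$ that contributes lies in $X$ and has class $\kappa(b)$. The elements of $\nu+C_J$ with these properties form the set $\lambda_b^++\sum_{\alpha\in J}\bbZ_{\geq0}\alpha^\vee$. So, up to terms of positive valuation, the term $I=\emptyset$ is the coefficient of $e^{\lambda_b^+}$ in $P$.

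\smallskip
Now let $I\neq\emptyset$, and let $\gamma\in\nu+C_J$ satisfy $\Psi_{I,\gamma}(h)\neq0$. Since $\val\Psi_{I,\gamma}(h)\geq\val\Psi_I(h)$, Proposition \ref{prop:character} reduces us to proving that
\begin{equation}\label{eq:needed}
\pair{\rho,\gamma-\lambda_b^+}+\pair{\beta_d,\lambda}+\val D_\bi(t_d)>0\qquad\text{for all }d\in{}^IW.
\end{equation}

\smallskip\noindent\emph{Proof of \eqref{eq:needed} under {\rm(A)}.}
Here $\lambda_b^+=\nu$ by \eqref{eq:defect}, so the first two summands are non-negative. Since $\beta_d$ is a non-zero non-negative combination of simple roots, some $\alpha\in\Delta$ satisfies $\pair{\beta_d,\alpha^\vee}>0$. This root occurs in $\bi$, because $x$ has full support. All signs are positive, because $y=1$. So the third summand is positive by Lemma \ref{lem:estimate}.

\smallskip\noindent\emph{Proof of \eqref{eq:needed} under {\rm(B)}.}
By \eqref{eq:support}, $\gamma=\pr_I\mu$ for some $\mu\in X$ of class $\kappa(b)$. After changing $\mu$ by an element of $Q_I$, we have
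\begin{equation*}
\mu-\gamma=\sum_{\alpha\in I}f_\alpha\alpha^\vee,\qquad0\leq f_\alpha<1.
\end{equation*}
Then $\mu\in\nu+C_J$, so $\pair{\rho,\mu-\lambda_b^+}\geq0$. Hence the first summand of \eqref{eq:needed} is at least $-\sum_\alpha f_\alpha$.

The second summand is the sum of $\pair{\rho_{I'},d\lambda}$ over the connected components $I'$ of $I$. Since $\lambda$ is regular, $\pair{\alpha,d\lambda}\geq1$ for all $\alpha\in I$. If $I'$ has rank $r\geq2$, then $\Phi_{I'}$ has $r$ roots of height one and $r-1$ roots of height two. So
\begin{equation*}
\pair{\rho_{I'},d\lambda}\geq\tfrac12\bigl(r+2(r-1)\bigr)\geq r>\sum_{\alpha\in I'}f_\alpha.
\end{equation*}
If $I'=\{\alpha\}$, then $2f_\alpha=\pair{\alpha,\mu}$ is an integer, and so
\begin{equation*}
\pair{\rho_{I'},d\lambda}=\tfrac12\pair{d^{-1}\alpha,\lambda}\geq\tfrac12\geq f_\alpha.
\end{equation*}

Suppose that \eqref{eq:needed} fails. Then $\val D_\bi(t_d)=0$, the roots in $I$ are pairwise orthogonal, and every root in $\Sigma=d^{-1}I$ pairs to $1$ with $\lambda$. Since $\lambda$ is regular, $\Sigma$ consists of simple roots. By (B), each $\alpha\in\Sigma$ occurs in $\bi$ and satisfies $y^{-1}\alpha>0$. We also have $\beta_d=\frac12\sum_{\alpha\in\Sigma}\alpha$.

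Let $i$ be the least index with $\alpha_i\in\Sigma$. Then $\pair{\beta_d,\alpha_i^\vee}=1$, so $y^{-1}\gamma_i<0$ by Lemma \ref{lem:estimate}. On the other hand, telescoping gives
\begin{equation*}
\gamma_i=\alpha_i+\sum_{j<i}n_j\gamma_j,\qquad n_j=-\pair{\alpha_i,\alpha_j^\vee}\geq0.
\end{equation*}
If $n_j>0$, then $\pair{\beta_d,\alpha_j^\vee}<0$, because $\alpha_j\notin\Sigma$. So $y^{-1}\gamma_j>0$ by the same lemma. Together with $y^{-1}\alpha_i>0$, this gives $y^{-1}\gamma_i>0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w=xt^\lambda$. Condition (A) holds if $b$ has defect zero, and condition (B) holds if $\lambda$ is regular. We have $E_w=0$, so by Theorem \ref{thm:BHL} the Euler characteristic in Theorem \ref{thm:general} is $\dim V_x(\lambda)_{\lambda_b}$.

The element $w$ is cordial by \cite[Theorem 4.2]{He21}. By \cite{MV}, every non-empty $X_w(b)$ is therefore equidimensional of dimension $d_w(b)$. Thus Theorem \ref{thm:general} counts all of its components.
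\end{proof}

\begin{corollary}\label{cor:weights}
Let $x$ have full support and let $\lambda$ be dominant. Then $V_x(\lambda)$ and $V(\lambda)$ have the same set of weights.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:symmetry} it suffices to consider dominant weights $\mu$. By Theorem \ref{thm:main}, $\mu$ occurs in $V_x(\lambda)$ if and only if $X_{xt^\lambda}(t^\mu)\neq\emptyset$. For $x$ of full support, He \cite[\S4]{He21} shows that $X_{xt^\lambda}(b)\neq\emptyset$ exactly when $\kappa(b)=\kappa(t^\lambda)$ and $\nu_b\leq\lambda$. For $b=t^\mu$, this is the condition for $\mu$ to be a weight of $V(\lambda)$.
\end{proof}

In the other direction, the symmetry of Proposition \ref{prop:euler} compares classes with different Newton points.

\begin{corollary}
If $w$ satisfies {\rm(B)}, then the number of orbits of $d_w(b)$-dimensional components of $X_w(b)$ depends only on $w$ and on the $W$-orbit of $\lambda_b$. In particular, it is the same for $b$ as for the class $[t^{\lambda_b}]$ of defect zero.\qed
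\end{corollary}

\subsection{Examples}\label{sec:examples}
\subsubsection{}
Let $G=\GL_3$, $x=s_1s_2$ and $\lambda=(5,1,0)$, and let $b=t^{(2,2,2)}$. The weight $(2,2,2)$ occurs in $V_x(\lambda)$, and $X_{xt^\lambda}(b)$ is non-empty. However, every weight of the Demazure module generated by the extremal vector of weight $x\lambda=(0,5,1)$ has last coordinate at most $1$. So the formula of \cite{Sad} does not extend to the basic class.

\subsubsection{}
Let $G=\GL_4$. Let $x$ be the element of length five for which $Y_x$ consists of the flags $F_\bullet$ with $\bs F_1\subset F_3$. This is the zero scheme of a $\hat T$-invariant section of $L_{(1,0,0,-1)}$. For regular dominant $\lambda$ it follows that
\begin{equation*}
\ch V_x(\lambda)=\ch V(\lambda)-\ch V(\lambda-(1,0,0,-1)).
\end{equation*}
Take $\lambda=(3,2,1,0)$, and let $b$ be basic of slope $3/2$, so that $\lambda_b=(1,2,1,2)$. This weight has multiplicity $4$ in $V(3,2,1,0)$ and multiplicity $1$ in $V(2,2,1,1)$. Hence $X_{xt^\lambda}(b)$ has exactly three orbits of irreducible components.

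\begin{thebibliography}{GHKR06}

\bibitem[AB68]{AB}
M.~F. Atiyah and R.~Bott.
\newblock A Lefschetz fixed point formula for elliptic complexes. II. Applications.
\newblock {\em Ann. of Math. (2)}, 88:451--491, 1968.

\bibitem[BHL25]{BHL}
P.~Brosnan, J.~Hong, and D.~Lee.
\newblock Geometry of regular semisimple Lusztig varieties.
\newblock \url{arXiv:2504.15868}, version of July 2026.

\bibitem[Clo90]{Clo}
L.~Clozel.
\newblock The fundamental lemma for stable base change.
\newblock {\em Duke Math. J.}, 61:255--302, 1990.

\bibitem[Deo87]{Deo}
V.~V. Deodhar.
\newblock On some geometric aspects of Bruhat orderings. II. The parabolic analogue of Kazhdan--Lusztig polynomials.
\newblock {\em J. Algebra}, 111:483--506, 1987.

\bibitem[DL90]{DL}
M.~J. Dyer and G.~I. Lehrer.
\newblock On positivity in Hecke algebras.
\newblock {\em Geom. Dedicata}, 35:115--125, 1990.

\bibitem[GHKR06]{GHKR}
U.~G\"ortz, T.~J. Haines, R.~E. Kottwitz, and D.~C. Reuman.
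\newblock Dimensions of some affine Deligne--Lusztig varieties.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 39:467--511, 2006.

\bibitem[GP00]{GP}
M.~Geck and G.~Pfeiffer.
\newblock {\em Characters of finite Coxeter groups and Iwahori--Hecke algebras}.
\newblock Oxford University Press, 2000.

\bibitem[He14]{He14}
X.~He.
\newblock Geometric and homological properties of affine Deligne--Lusztig varieties.
\newblock {\em Ann. of Math. (2)}, 179:367--404, 2014.

\bibitem[He21]{He21}
X.~He.
\newblock Cordial elements and dimensions of affine Deligne--Lusztig varieties.
\newblock {\em Forum Math. Pi}, 9, 2021.

\bibitem[HN14]{HN}
X.~He and S.~Nie.
\newblock Minimal length elements of extended affine Weyl groups.
\newblock {\em Compos. Math.}, 150:1903--1927, 2014.

\bibitem[HNY22]{HNY}
X.~He, S.~Nie, and Q.~Yu.
\newblock Affine Deligne--Lusztig varieties with finite Coxeter parts.
\newblock \url{arXiv:2208.14058}, 2022.

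\bibitem[HV18]{HV}
P.~Hamacher and E.~Viehmann.
\newblock Irreducible components of minuscule affine Deligne--Lusztig varieties.
\newblock {\em Algebra Number Theory}, 12:1611--1634, 2018.

\bibitem[Kot85]{Kot85}
R.~E. Kottwitz.
\newblock Isocrystals with additional structure.
\newblock {\em Compositio Math.}, 56:201--220, 1985.

\bibitem[Kot97]{Kot97}
R.~E. Kottwitz.
\newblock Isocrystals with additional structure. II.
\newblock {\em Compositio Math.}, 109:255--339, 1997.

\bibitem[Kot06]{Kot06}
R.~E. Kottwitz.
\newblock Dimensions of Newton strata in the adjoint quotient of reductive groups.
\newblock {\em Pure Appl. Math. Q.}, 2:817--836, 2006.

\bibitem[Kre13]{Kret}
A.~Kret.
\newblock The basic stratum of some simple Shimura varieties.
\newblock {\em Math. Ann.}, 356:487--518, 2013.

\bibitem[Lus80]{Lus80}
G.~Lusztig.
\newblock Hecke algebras and Jantzen's generic decomposition patterns.
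\newblock {\em Adv. Math.}, 37:121--164, 1980.

\bibitem[Lus89]{Lus89}
G.~Lusztig.
\newblock Affine Hecke algebras and their graded version.
\newblock {\em J. Amer. Math. Soc.}, 2:599--635, 1989.

\bibitem[MV20]{MV}
E.~Mili\'cevi\'c and E.~Viehmann.
\newblock Generic Newton points and the Newton poset in Iwahori-double cosets.
\newblock {\em Forum Math. Sigma}, 8, 2020.

\bibitem[Nie22]{Nie}
S.~Nie.
\newblock Irreducible components of affine Deligne--Lusztig varieties.
\newblock {\em Camb. J. Math.}, 10:433--510, 2022.

\bibitem[Sad26]{Sad}
A.~Sadhukhan.
\newblock Irreducible components of affine Deligne--Lusztig variety in the affine flag variety.
\newblock \url{arXiv:2611.23634}, 2026.

\bibitem[Sch23a]{Sch1}
F.~Schremmer.
\newblock Affine Deligne--Lusztig varieties via the double Bruhat graph I: Semi-infinite orbits.
\newblock \url{arXiv:2306.05933}, 2023.

\bibitem[Sch23b]{Sch2}
F.~Schremmer.
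\newblock Affine Deligne--Lusztig varieties via the double Bruhat graph II: Iwahori--Hecke algebra.
\newblock \url{arXiv:2306.06873}, 2023.

\bibitem[Sol66]{Sol}
L.~Solomon.
\newblock The orders of the finite Chevalley groups.
\newblock {\em J. Algebra}, 3:376--393, 1966.

\bibitem[XZ17]{XZ}
L.~Xiao and X.~Zhu.
\newblock Cycles on Shimura varieties via geometric Satake.
\newblock \url{arXiv:1707.05700}, 2017.

\bibitem[ZZ20]{ZZ}
R.~Zhou and Y.~Zhu.
\newblock Twisted orbital integrals and irreducible components of affine Deligne--Lusztig varieties.
\newblock {\em Camb. J. Math.}, 8:149--241, 2020.

\end{thebibliography}

\end{document}
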